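# Bounded voltage prevents breakdown in the pore-scale model of a lithium-ion cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the pore-scale model of a lithium-ion cell, elliptic–parabolic systems in the electrolyte and the electrodes are coupled by the exponential Butler–Volmer law on their interface. Only local existence was known. For the isothermal Latz–Zausch equations with smooth interfaces, in every dimension N ≥ 2 and for large data, we prove that the solution exists as long as the terminal voltage stays bounded. In particular, voltage-controlled and voltage-limited operation have unique global solutions. The kinetics are not truncated, and the electrolyte conductivity may vanish with the concentration. We also prove bounds uniform in time and, for decreasing Nernst-type open-circuit potentials, exponential convergence to equilibrium.

## 1. Introduction

### 1.1 The model

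Let $N\ge2$. The electrolyte $\Omega_e$ and the electrodes $\Omega_0,\Omega_1$ are disjoint, bounded, connected open sets with smooth boundaries, in $\mathbb R^N$ or in $\mathbb T^{N-1}\times\mathbb R$. The electrodes have disjoint closures.

Each interface $\Gamma_i=\partial\Omega_i\cap\partial\Omega_e$ is a nonempty union of components of both boundaries. Each current collector $\Sigma_i=\partial\Omega_i\setminus\Gamma_i$ is nonempty. Put $\Omega_s=\Omega_0\cup\Omega_1$, $\Gamma=\Gamma_0\cup\Gamma_1$ and $\Sigma=\Sigma_0\cup\Sigma_1$. The main example is a laterally periodic cell with two porous electrodes of arbitrary smooth shape.

The unknowns are the electrolyte concentration $c>0$, the filling fraction $s\in(0,1)$ of the solid, the solid potential $\phi$, and a reduced potential $\psi$. The electrolyte potential is $\psi+\theta\ln c$. With $\partial_n$ the outward derivative for the domain concerned, the equations are

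$$
\begin{aligned}
&c_t=D_e\Delta c,\qquad \operatorname{div}(\kappa(c)\nabla\psi)=0&&\text{in }\Omega_e,\\
&s_t=D_i\Delta s,\qquad \Delta\phi=0&&\text{in }\Omega_i,\\
&D_e\partial_nc=\chi j,\qquad \kappa(c)\partial_n\psi=j&&\text{on }\partial\Omega_e,\\
&D_i\partial_ns=-j,\qquad \sigma_i\partial_n\phi=-j&&\text{on }\Gamma_i,\\
&\partial_ns=0,\qquad \phi=V_i&&\text{on }\Sigma_i .
\end{aligned}\tag{1}
$$

Here $V_0=0$, and $V_1=V(t)$ is the terminal voltage. The current density $j$ vanishes off $\Gamma$. On $\Gamma_i$ it obeys the Butler–Volmer law

$$
j=c^\nu g_i(s)\,(e^{\alpha\eta}-e^{-\beta\eta}),\qquad \eta=\phi-\psi-\theta\ln c-U_i(s).
$$

The constants $D_e,D_i,\sigma_i,\chi,\theta,\alpha,\beta$ are positive, and $0<\nu<1$. Put

$$
w=\phi-\psi,\quad a=\nu-\alpha\theta,\quad b=\nu+\beta\theta,\quad A_i=g_ie^{-\alpha U_i},\quad B_i=g_ie^{\beta U_i}.
$$

Then

$$
j=c^aA_i(s)e^{\alpha w}-c^bB_i(s)e^{-\beta w}.\tag{2}
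$$

We assume the following throughout.

* **Conductivity.** $\kappa\in C^1(0,\infty)$ and $\kappa(c)\ge\kappa_0\min(c,1)$ for some $\kappa_0>0$.
* **Kinetics.** $g_i,U_i\in C^1(0,1)$ and $g_i>0$. The functions $A_i,B_i$ extend continuously to $[0,1]$, with $A_i(0)=B_i(1)=0$. In addition, either
  * **(U1)** $U_0$ and $U_1$ are bounded, or
  * **(U2)** $A_i(1)>0$ and $B_i(0)>0$ for $i=0,1$.
* **Initial data.** $(c^0,s^0)$ belongs to $\mathcal O=\{(c,s)\in C(\overline{\Omega_e})\times C(\overline{\Omega_s}):c>0,\ 0<s<1\}$.

Case (U1) covers bounded fitted open-circuit potentials. Case (U2) covers $g_i=k_is^\beta(1-s)^\alpha$ with the Nernst law $U_i=\ln\frac{1-s}{s}+p_i(s)$, $p_i\in C^1[0,1]$.

Let $I=\int_{\Gamma_1}j$ be the total current. We close the system by one of three protocols, with piecewise continuous data on $[0,\infty)$.

* **Voltage control:** $V(t)$ is given.
* **Current control:** $I(t)=I_{\rm app}(t)$ is given.
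* **Current control with voltage limits (CC–CV):** $V_-\le V\le V_+$ for given constants $V_\pm$, with $I\le I_{\rm app}$ when $V>V_-$ and $I\ge I_{\rm app}$ when $V<V_+$.

A *solution* on $[0,T)$ has $(c,s)\in C([0,T);\mathcal O)$ and solves the two heat equations in the usual $H^1$ weak sense. At each time, $(\psi,\phi)$ is a bounded $H^1$ weak solution of the elliptic equations, and the protocol holds.

### 1.2 Previous results

System (1) is the isothermal model of Latz and Zausch [8] with constant diffusivities and constant transference number $t_+$. We use the equipotential collectors of [1, §2.1]. In the formulation simulated in [10],

$$
\alpha=\beta=\nu=\tfrac12,\qquad \theta=1-t_+,\qquad g_i=k_i\sqrt{s(1-s)},\qquad U_i\text{ bounded}.\tag{3}
$$

To our knowledge, the best previous result for the pore-scale model is due to Maier [9]. He proved local existence of weak solutions, and uniqueness in dimensions at most three.

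More is known for homogenized models, in which the reaction is a volume term. Wu, Xu and Zou [12] proved local existence, and global existence for a modified one-dimensional system under additional assumptions. Xu [13] gave a lower bound on the life span, allowing degenerate conductivity.

Díaz, Gómez-Castro and Ramos [4] treated the pseudo-two-dimensional Newman model with uniformly positive conductivity. Their continuation criterion requires a bound on the internal potential difference. Their global statement concerns truncated exponentials. They do not consider the pore-scale model.

### 1.3 New results

Constants may depend on the geometry, coefficients and initial data. They do not depend on time unless this is stated.

**Theorem 1.** *Let $\theta\le\nu/\alpha$. For each protocol there is a unique maximal solution, defined on an interval $[0,T^*)$.*

*(a) If $T\le T^*$ and $|V|\le V_*$ on $[0,T)$, then on $[0,T)$*

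$$
C^{-1}\le c\le C,\qquad \|\psi\|_\infty+\|\phi\|_\infty+\|j\|_\infty\le C,\tag{4}
$$

*where $C=C(V_*)$ is independent of $T$. In case (U2), also $C^{-1}\le s\le1-C^{-1}$.*

*(b) If $T^*<\infty$, then $\limsup_{t\uparrow T^*}|V(t)|=\infty$. In particular, $T^*=\infty$ under voltage control and under CC–CV control.*

Theorem 1 covers (3) for every $t_+\in(0,1)$, without any smallness condition. The voltage cannot be left out of the criterion. Indeed $\frac d{dt}\int_{\Omega_1}s=-I$, so a constant current $I\ne0$ forces $T^*\le|\Omega_1|/|I|$.

Newman's convention $\theta=2(1-t_+)$, used in [1], can give $\theta>\nu/\alpha$. The next theorem addresses that range.

**Theorem 2.** *Let $\theta>0$ be arbitrary. Then Theorem 1 holds with $|V(t)|$ replaced by $\|\phi(t)\|_{L^\infty(\Omega_s)}$ in (a) and in the first sentence of (b).*

*Moreover, for each $V_*$ there is $\sigma_*$ with the following property. If $\sigma_0,\sigma_1\ge\sigma_*$ and $|V|\le V_*$ on $[0,T^*)$, then $T^*=\infty$ and the bounds in (a) hold.*

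**Theorem 3.** *Assume (U2) and $U_i'<0$ on $(0,1)$, and let $V$ be constant. Assume $\theta\le\nu/\alpha$ or $\sigma_0,\sigma_1\ge\sigma_*$. Let $\bar c$ be the mean of $c^0$, and let $(\bar s_0,\bar s_1)\in(0,1)^2$ be the unique solution of*

$$
U_1(\bar s_1)-U_0(\bar s_0)=V,\qquad |\Omega_0|\bar s_0+|\Omega_1|\bar s_1=\int_{\Omega_s}s^0.\tag{5}
$$

*Then $c\to\bar c$ and $s|_{\Omega_i}\to\bar s_i$ in the supremum norm, at an exponential rate.*

We do not settle global existence when $\theta>\nu/\alpha$ and $\min\sigma_i<\sigma_*$. Nonsmooth interfaces and variable temperature are also outside our scope.

### 1.4 Method

We follow the strategy of [4]. The potentials are eliminated by monotonicity and the implicit function theorem. The evolution becomes a fixed-point equation for boundary Green operators. The splitting (2) and comparison functions then keep the concentrations away from their singular values.

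In [4], the last step assumes that $w$ is bounded and that certain exponents are at least one. Here Hopf's lemma replaces the condition on the exponents, and the main work is to control $w$. We show that $c\gtrsim e^{-L}$ forces $|w|\le\omega L+o(L)$, in the sense of exponential moments, with $\beta\omega<b$. The flux available where $c\approx e^{-L}$ is then too small to hold $c$ so low.

We also use Stampacchia's truncations [11], Moser-type exponential test functions, and a duality argument in the spirit of Hollis, Martin and Pierre [6].

## 2. Local theory

We write $\|\cdot\|_p$ for the $L^p(\Gamma)$ norm when $p<\infty$, and $d$ for the distance to the boundary of the domain in question. On $\Omega_s$, the letters $D$ and $\sigma$ denote the piecewise constant coefficients. Put $q=N/(N-1)$, so that traces of $H^1$ functions lie in $L^{2q}(\Gamma)$.

The Neumann heat kernel $G$ of each domain satisfies the classical bounds [5]

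$$
|\partial_t^k\nabla_y^lG(x,y,t)|\le Ct^{-(N+2k+l)/2}e^{-|x-y|^2/(Ct)},\qquad 2k+l\le2,\quad 0<t\le1.\tag{6}
$$

By Hölder's inequality and the semigroup property,

$$
\int_\Gamma G(x,y,t)|f(y)|\,dy\le C(1+t^{-3/4})\|f\|_{2N}\qquad(t>0).\tag{7}
$$

The weak solution of $h_t=D\Delta h$, with a bounded flux $D\partial_nh=f$ supported on $\Gamma$, is

$$
h(t)=e^{tD\Delta}h(0)+\int_0^t\!\int_\Gamma G(\cdot,y,t-\tau)f(y,\tau)\,dy\,d\tau.\tag{8}
$$

All comparisons below are justified by testing with the positive part of a difference [7].

The weak form of the elliptic system is

$$
\int_{\Omega_e}\kappa\nabla\psi\cdot\nabla\xi+\int_{\Omega_s}\sigma\nabla\phi\cdot\nabla\zeta=\int_\Gamma j\,(\xi-\zeta)\tag{9}
$$

for all $H^1$ pairs $(\xi,\zeta)$ with $\zeta=0$ on $\Sigma$. The choice $(\xi,\zeta)=(1,0)$ gives

$$
\int_\Gamma j=0.\tag{10}
$$

Thus $\int_{\Omega_e}c$ and $\int_{\Omega_s}s$ are conserved.

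**Lemma 1.** *For every $\theta>0$ and each protocol there is a unique maximal solution. If $T^*<\infty$, it is impossible that (4) holds and that $s$ stays in a compact subset of $(0,1)$ on $[0,T^*)$.*

*Proof.* Fix $(c,s)\in\mathcal O$ and $V\in\mathbb R$, and write (2) as $j=J(x,w)$. Then $\partial_wJ\ge\gamma_0>0$ for all $x,w$. By connectedness, the form

$$
\int|\nabla\xi|^2+\int|\nabla\zeta|^2+\|\xi-\zeta\|_2^2\tag{11}
$$

is equivalent to the squared $H^1$ norm on pairs with $\zeta=0$ on $\Sigma_0$.

Replace $J$ outside $|w|\le r$ by its affine continuation. The operator in (9) becomes Lipschitz and strongly monotone, so the modified problem has a solution. For $k\ge|V|$, test with $u=(\psi-k)_+$ and $v=(\phi-k)_+$. Since $w(v-u)\ge(v-u)^2$, we get

$$
\|u\|_{H^1}^2+\|v\|_{H^1}^2\le C\int_\Gamma(u+v),
$$

with $C$ independent of $r$ and $k$. The sets $E_k=\{x\in\Gamma:\max(\psi,\phi)>k\}$ therefore satisfy

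$$
|E_{k'}|\le C(k'-k)^{-2q}|E_k|^{2q-1}\qquad(k'>k).
$$

Stampacchia's lemma bounds both traces from above, independently of $r$. Lower bounds follow in the same way. For large $r$ we have thus solved (9). Monotonicity gives uniqueness among bounded solutions.

Since $\kappa(c)$ is continuous and positive, linear theory [2] places the solution in $W^{1,p}$ with $p>N$. The linearization of (9) in this space is Fredholm of index zero, and it is injective by (11). By the implicit function theorem, $(c,s,V)\mapsto j\in C(\Gamma)$ is $C^1$.

Denote derivatives in $V$ by dots. Testing the differentiated system with $(\dot\psi,\dot\phi-\mathbf 1_{\Omega_1})$ gives

$$
\dot I=\int\kappa|\nabla\dot\psi|^2+\int\sigma|\nabla\dot\phi|^2+\int_\Gamma\partial_wJ\,\dot w^2.
$$

Since $\dot\phi=1$ on $\Sigma_1$, (11) bounds this below by a positive constant independent of $V$. So $V\mapsto I$ is a bijection of $\mathbb R$, with a $C^1$ inverse $\mathcal V(c,s,I)$. The CC–CV rule says that $V$ is the projection of $\mathcal V(c,s,I_{\rm app})$ onto $[V_-,V_+]$.

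For every protocol, $j$ is therefore a locally Lipschitz function of $(c,s)\in\mathcal O$, locally uniformly in $t$. By (7), the two equations (8) for $c$ and $s$ define a contraction on a short time interval. This gives a unique maximal solution.

If $T^*<\infty$ and $j$ is bounded, (8) shows that $(c,s)(t)$ has a uniform limit as $t\uparrow T^*$. If this limit lies in $\mathcal O$, the solution can be continued. ∎

## 3. Three estimates independent of the kinetics

In this section we use only the heat equations, (10), and the inequalities $c>0$ and $0<s<1$. The constants do not depend on $V$ or $\sigma_i$.

**Lemma 2.** *There is $\delta>0$ such that, at every time, $c\ge\delta d$ in $\Omega_e$, and each of $s$ and $1-s$ is at least $\delta d$ throughout at least one electrode.*

*Proof.* Let $h$ be $c$ on $\Omega_e$, or one of $s$ and $1-s$ on $\Omega_s$. Choose a smooth function $\zeta$, positive in the interior and equal to $d^2$ near the boundary. Then $\Delta\zeta\ge1-C\zeta$, and $\zeta=\partial_n\zeta=0$ on the boundary. Hence

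$$
\frac d{dt}\int h\zeta=\int Dh\,\Delta\zeta\ge C^{-1}\int h-C\int h\zeta.
$$

Since $\int h$ is conserved, $\int h\zeta\ge C^{-1}$ at all times. Consequently $\int hd\ge C^{-1}$.

A nonnegative solution of the heat equation dominates the Dirichlet solution with the same initial value. On a smooth bounded connected domain, the Dirichlet kernel at time 1 is at least $C^{-1}d(x)d(y)$ [3]. Starting from time $t-1$ proves the claim for $t\ge1$.

For $t\le1$, compare with the Dirichlet evolution of a small multiple of the first eigenfunction. That eigenfunction is comparable to $d$ by Hopf's lemma. ∎

The next lemma says that the whole interface can never be nearly empty or nearly full.

**Lemma 3.** *There is $\delta>0$ such that, at every time, both $\{x\in\Gamma:s\ge\delta\}$ and $\{x\in\Gamma:s\le1-\delta\}$ have measure at least $\delta$.*

*Proof.* Let $h=s$ or $h=1-s$. As $0<h<1$, it suffices to prove $\int_\Gamma h(t)\ge C^{-1}$.

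In $\Omega_i$ put $\rho=\operatorname{dist}(x,\Gamma)/\sqrt{D_i}$. In a collar $\{\rho\le\rho_0\}$ we have $D|\nabla\rho|^2=1$ and $D|\Delta\rho|\le\Lambda$ for some $\Lambda>0$. Define

$$
\Theta(\rho,\tau)=\tau^{-1/2}e^{-\rho^2/(4\tau)-P},\qquad P=\Lambda\sqrt{\rho^2+\tau}+(3\Lambda+\Lambda^2)\sqrt\tau.
$$

Then $\Theta_\rho\le0$, $\Theta_\rho(0,\tau)=0$, and

$$
\frac{\Theta_{\rho\rho}+\Lambda\Theta_\rho-\Theta_\tau}{\Theta}
=\frac\rho\tau\Big(P_\rho-\frac\Lambda2\Big)+(P_\rho^2-\Lambda P_\rho)-P_{\rho\rho}+P_\tau.
$$

Note that $P_\rho\ge0$, and that $P_\rho\ge\Lambda/2$ when $\rho\ge\sqrt\tau$. The four terms on the right are therefore at least

$$
-\frac{\Lambda}{2\sqrt\tau},\qquad-\frac{\Lambda^2}4,\qquad-\frac\Lambda{\sqrt\tau},\qquad\frac{3\Lambda+\Lambda^2}{2\sqrt\tau}.
$$

Their sum is nonnegative for $\tau\le1$. Thus $\Theta_\tau\le D\Delta\Theta$ in the collar.

Choose a smooth convex function $\Phi$ with $\Phi(r)=0$ for $r\le1$ and $\Phi(r)=r-2$ for $r\ge3$. Put $z=\Phi(\Theta)$. Fix $\tau_0$ so small that, for $\tau\le\tau_0$, the function $z$ vanishes near $\rho=\rho_0$ and satisfies $z\ge\frac12\tau^{-1/2}$ for $\rho\le\sqrt\tau$. Extend $z$ by zero.

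Then $z_\tau\le D\Delta z$ and $\partial_nz=0$. Moreover, $z(\cdot,\tau)$ has a single constant value on all of $\Gamma$. By (10), the flux term drops out of the following computation:

$$
\frac d{d\tau}\int_{\Omega_s}h(t-\tau)z(\tau)=\int_{\Omega_s}h\,(z_\tau-D\Delta z)\le0.
$$

Since $h$ is continuous and $z\le\tau^{-1/2}e^{-\rho^2/(4\tau)}$, the limit of $\int h(t-\tau)z(\tau)$ as $\tau\downarrow0$ is at most $C\int_\Gamma h(t)$. At $\tau=\min(t,\tau_0)$ this integral is at least $C^{-1}$. For $t\le\tau_0$ this follows from the positivity of $h(0)$, and otherwise from Lemma 2. ∎

**Lemma 4.** *If $\|j\|_{2N}\le S$ on $[0,T]$, then $c\le C\ln(2+S)$ on $[0,T]$.*

*Proof.* Fix $(x,t)$, and use (8) starting from $t_1=(t-1)_+$. The free term is bounded, by $\max c^0$ if $t\le1$ and by conservation of mass otherwise. Put $\varepsilon=(2+S)^{-4}$. By (7), the times $\tau>t-\varepsilon$ contribute at most $C\varepsilon^{1/4}S\le C$.

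For the remaining times $\tau\in[t_1,t-\varepsilon]$, if there are any, we use the equation for $s$. For $y\in\Omega_s$ near $\Gamma$, let $y^*\in\Omega_e$ be its mirror image in normal coordinates. Let $z(y,\tau)$ be $G(x,y^*,t-\tau)$ multiplied by a fixed cutoff equal to 1 near $\Gamma$. Then $\partial_nz=0$ on $\partial\Omega_s$, so

$$
\int_\Gamma j\,G(x,\cdot,t-\tau)=-\frac d{d\tau}\int_{\Omega_s}sz+\int_{\Omega_s}s\,(z_\tau+D\Delta z).
$$

By (6), $\int|z|\le C$ and $\int(|z_\tau|+|\Delta z|)\le C/(t-\tau)$. Since $0<s<1$, integration over $[t_1,t-\varepsilon]$ gives at most $C(1+\ln(1/\varepsilon))$. ∎

## 4. Exponential estimates for the potentials

In this section time is fixed and $L$ is a large parameter. From now on, constants depend on $\sigma_0,\sigma_1$ only through a positive lower bound for them. We consider a continuous conductivity satisfying

$$
\kappa(x)\ge\delta\,(e^{-L}+d(x)).\tag{12}
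$$

**Lemma 5.** *If $u\in H^1(\Omega_e)$ vanishes on at least half of $\Gamma$, then $\|u\|_2^2\le CL\int\kappa|\nabla u|^2$.*

*Proof.* Fix a small collar width $r_0$. Along each inward normal from $\Gamma$,

$$
|u(0)-u(r_0)|^2\le\int_0^{r_0}\frac{dr}{e^{-L}+r}\ \int_0^{r_0}(e^{-L}+r)|\partial_ru|^2\,dr.
$$

The first factor is at most $CL$. On the connected smooth domain $\{d>r_0\}$, the conductivity is bounded below, and the ordinary trace and Poincaré inequalities apply. Together these give $\|u-\bar u\|_2^2\le CL\int\kappa|\nabla u|^2$ for some constant $\bar u$. Restricting the left side to the set where $u=0$ gives the same bound for $\bar u^2$. ∎

**Lemma 6.** *Fix $\delta,V_*>0$, $\nu'\in(0,1)$ and $\lambda\ge1$, and put $K=L^{\nu'}$. Assume (12). Let $(\psi,\phi)$ be a bounded solution of (9) with $|\phi|\le V_*$ on $\Sigma$ and*

$$j=Ae^{\alpha w}-Be^{-\beta w},$$

*where $A,B$ are positive continuous functions on $\Gamma$. Suppose that:*

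1. *$A\le K$, and either $B\le K$ on $\Gamma$ or $\phi\le V_*$ in $\Omega_s$;*
2. *for some $H\ge0$, either $B\ge e^{-H}A$ on $\Gamma$, or $B\ge e^{-H}$ on a set of measure at least $\delta$.*

*Let $\mu$ be a median of $\psi$ on $\Gamma$. Then, as $L\to\infty$,*

$$
\mu\le\frac H{\alpha+\beta}+o(L),\tag{13}
$$

$$
\max\big(\ln\|e^\psi\|_\lambda,\ \ln\|e^\phi\|_\lambda\big)\le\mu_++o(L).\tag{14}
$$

*The error terms are uniform over all such $\kappa,A,B,H,\psi,\phi$.*

*Proof.* Put $\gamma=\min(\alpha,\beta)$ and $R=L^{(3+\nu')/4}$. Then $KL/R^2\to0$ and $R\ln L=o(L)$.

Let $F$ be nondecreasing, locally Lipschitz, and zero on $(-\infty,V_*]$. Testing (9) with $(F(\psi),F(\phi))$ gives

$$
\int\kappa F'(\psi)|\nabla\psi|^2+\int\sigma F'(\phi)|\nabla\phi|^2=\int_\Gamma j\,(F(\psi)-F(\phi)).\tag{15}
$$

Where $\psi>\phi$ we have $j\le Ae^{-\alpha|w|}$. Where $\psi<\phi$ we have $-j\le Be^{-\beta|w|}$, and if $\phi\le V_*$ then both values of $F$ vanish. So assumption 1 gives

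$$
j\,(F(\psi)-F(\phi))\le Ke^{-\gamma|w|}\,|F(\psi)-F(\phi)|.\tag{16}
$$

*Proof of (13).* We may assume that $\mu':=\mu-V_*-2R\ge R$. Take $F(r)=(r-V_*)_+$, and let $\mathcal E$ be the value of (15). The right side of (16) is at most $CK$, so $\mathcal E\le CK$. Define

$$
Z=\{x\in\Gamma:\ \psi<\mu-R\ \text{ or }\ \phi>V_*+R\}.
$$

Apply Lemma 5 to $\min((\mu-\psi)_+,R)$, whose gradient is supported in $\{\psi>V_*\}$. Apply the ordinary trace and Poincaré inequalities to $(\phi-V_*)_+$. This gives

$$
|Z|\le CL\,\mathcal E/R^2=o(1).
$$

For large $L$, the contribution of $Z$ to the right side of (15) is at most $CK|Z|\le\mathcal E$. Therefore

$$
\int_{\Gamma\setminus Z}j\,(F(\psi)-F(\phi))\ge0.\tag{17}
$$

On $\Gamma\setminus Z$ we have $-w\ge F(\psi)-F(\phi)\ge\mu'$.

Suppose first that $B\ge e^{-H}A$. By (17), $j\ge0$ somewhere on $\Gamma\setminus Z$, and hence $e^{(\alpha+\beta)\mu'}\le e^H$.

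In the other case of assumption 2, $B\ge e^{-H}$ on a subset of $\Gamma\setminus Z$ of measure at least $\delta/2$. Since $re^{-\alpha r}$ decreases for large $r$, (17) gives

$$
\tfrac\delta2\,e^{-H}\mu'e^{\beta\mu'}\le K|\Gamma|\,\mu'e^{-\alpha\mu'}.
$$

In both cases (13) follows.

*Proof of (14).* Put $k=\max(\mu,V_*)$, $u=(\psi-k)_+$ and $v=(\phi-k)_+$. For $p>0$ define

$$
X_p=\int_\Gamma e^{pu},\qquad Y_p=\int_\Gamma e^{pv},\qquad
\mathcal E_p=\int\kappa|\nabla e^{pu/2}|^2+\int\sigma|\nabla e^{pv/2}|^2.
$$

Use (15) and (16) with $F(r)=e^{p(r-k)_+}-1$. Since $|u-v|\le|w|$ and $|e^{pu}-e^{pv}|\le p|u-v|e^{p\max(u,v)}$,

$$
\mathcal E_p\le Cp^2K\int_\Gamma e^{-\gamma|u-v|/2}\,e^{p\max(u,v)}.\tag{18}
$$

Apply Lemma 5 to $e^{pu/2}-1$, and the Sobolev trace inequality to $e^{pv/2}-1$, which vanishes on $\Sigma$. This gives

$$
X_p\le C+CL\,\mathcal E_p,\qquad Y_p+Y_{qp}^{1/q}\le C+C\mathcal E_p.\tag{19}
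$$

The constants in (18) and (19) do not depend on $p$.

First take $p=1/R$. Then $\mathcal E_p\le CKR^{-2}(1+L\mathcal E_p)$, so $\mathcal E_p\le1$ for large $L$. Hence $Y_{1/R}\le C$, that is,

$$
\ln\|e^v\|_{1/R}\le CR.\tag{20}
$$

Next take $p=\lambda$, and let constants depend on $\lambda$. Split the integral in (18) according to whether $u-v>(6/\gamma)\ln L$. This gives

$$
\mathcal E_\lambda\le CK\,(L^{-3}X_\lambda+L^CY_\lambda).
$$

Insert the first inequality of (19). Since $K\le L$, the resulting multiple of $\mathcal E_\lambda$ can be absorbed. As $Y_\lambda\ge|\Gamma|$, we obtain $\mathcal E_\lambda\le L^CY_\lambda$. By (19),

$$
\|e^u\|_\lambda\le L^C\|e^v\|_\lambda,\qquad\|e^v\|_{q\lambda}\le L^C\|e^v\|_\lambda.\tag{21}
$$

Hölder's inequality gives

$$
\|e^v\|_\lambda\le\|e^v\|_{1/R}^{\vartheta}\,\|e^v\|_{q\lambda}^{1-\vartheta},\qquad \frac1\lambda=\vartheta R+\frac{1-\vartheta}{q\lambda},
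$$

and here $1/\vartheta\le CR$. With (20) and (21), this yields $\ln\|e^v\|_\lambda\le CR\ln L=o(L)$. By (21) the same bound holds for $u$. Since $k\le\mu_++V_*$, (14) follows. ∎

The system is invariant under

$$(\psi,\phi,A,B,\alpha,\beta)\mapsto(-\psi,-\phi,B,A,\beta,\alpha).$$

So Lemma 6 has a *reflected version*, which bounds $-\mu$, $e^{-\psi}$ and $e^{-\phi}$.

We will verify assumption 2, and its reflection, from the following fact.

> **(★)** In case (U1), $B_i/A_i=e^{(\alpha+\beta)U_i}$ lies between two positive constants. In case (U2), Lemma 3 shows that each of $A_i(s)$ and $B_i(s)$ is at least $C^{-1}$ on a subset of $\Gamma$ of measure at least $\delta$.

**Corollary 7.** *Let $\theta>0$ be arbitrary. If a solution satisfies $0<m\le c\le M$ and $|V|\le V_*$ at some time, then at that time*

$$
\|\psi\|_\infty+\|j\|_\infty\le C,\qquad|\phi-V_i|\le C/\sigma_i\ \text{ in }\Omega_i,
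$$

*where $C=C(m,M,V_*)$.*

*Proof.* Take $A=c^aA_i(s)$ and $B=c^bB_i(s)$. By (★), both versions of Lemma 6 apply, with one sufficiently large fixed $L$ and a constant $H$. They bound any fixed exponential moment of $|\psi|$ and $|\phi|$ on $\Gamma$. Hence $\|j\|_{2N}\le C$.

Now $\kappa(c)$ lies between two positive constants, and $2N>N-1$. The linear $L^\infty$ estimates for Neumann data in $L^{2N}$ give $\operatorname{osc}\psi\le C$ and $|\phi-V_i|\le C/\sigma_i$. The moment bound then bounds $\psi$, and (2) bounds $j$. ∎

## 5. Proof of Theorems 1 and 2

**Proposition 8.** *Given $V_*$, the following holds for all sufficiently large $L$, independently of $T$. Put $M=L\ln L$ and $m=Me^{-L}$. Suppose that on $[0,T]$ we have $m\le c\le M$ and $|V|\le V_*$. If $a<0$, suppose also that $|\phi|\le V_*$ in $\Omega_s$. Then $2m\le c\le M/2$ on $[0,T]$.*

*Proof.* **Step 1: the potential jump.** Put $\omega=b/(\alpha+\beta)$ if $a\ge0$, and $\omega=\theta$ if $a<0$. In both cases $\beta\omega<b$. We claim that, for every fixed $\lambda\ge1$,

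$$
\sup_{[0,T]}\ \ln\|e^{|w|}\|_\lambda\le\omega L+o(L).\tag{22}
$$

Lemma 2 and the bound $c\ge e^{-L}$ give (12). Put $\hat c=c/M\in[e^{-L},1]$ and $\hat\psi=\psi+\theta\ln M$. The shift $\theta\ln M$ is $o(L)$. The pair $(\hat\psi,\phi)$ solves the system of Lemma 6 with

$$
A=M^\nu\hat c^{\,a}A_i(s),\qquad B=M^\nu\hat c^{\,b}B_i(s).
$$

Choose $\nu'=(1+\nu)/2$. Then $B\le K$ for large $L$.

Suppose $a\ge0$. Then also $A\le K$. By (★) and $0\le a<b$, both versions of Lemma 6 apply with $H=bL+C$. By (13), a median $\mu$ of $\hat\psi$ satisfies $|\mu|\le\omega L+o(L)$. By (14) with exponent $2\lambda$ and the Cauchy–Schwarz inequality,

$$
\ln\|e^{\pm(\phi-\hat\psi)}\|_\lambda\le\mu_++(-\mu)_++o(L)=|\mu|+o(L).
$$

This proves (22) when $a\ge0$.

Suppose $a<0$, and put $\ell=|a|L/\alpha<\theta L$. The pair $(\hat\psi-\ell,\phi)$ has coefficients $Ae^{-\alpha\ell}\le K$ and $Be^{\beta\ell}$. By (★) and $aL+\alpha\ell=0$, assumption 2 holds with $H=bL-\beta\ell+C\ge0$. Since $\phi\le V_*$, Lemma 6 gives

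$$
\ln\|e^{\hat\psi}\|_\lambda\le\ell+\frac{bL-\beta\ell}{\alpha+\beta}+o(L)=\theta L+o(L).
$$

The reflected version applies to $(\hat\psi,\phi)$ with $H=C$, because $B\le K$, $-\phi\le V_*$ and $\hat c^{\,a}\ge1\ge\hat c^{\,b}$. It gives $\ln\|e^{-\hat\psi}\|_\lambda\le o(L)$. As $|\phi|\le V_*$, (22) follows.

**Step 2: the upper bound.** By (2) and (22), $\|j\|_{2N}\le e^{CL}$. Lemma 4 gives $c\le CL$, which is at most $M/2$ for large $L$.

**Step 3: the lower bound.** Work in a collar $\{d<r_0\}$ of $\partial\Omega_e$. Choose $\Lambda>0$ with $D_e(\Lambda^2+\Lambda\Delta d)\ge1$ there. With $\delta$ from Lemma 2, fix $\varepsilon>0$ so small that

$$
z:=\varepsilon(e^{\Lambda d}-1)\le\tfrac12\min(\delta r_0,\min c^0)
$$

in the collar. Put $\varepsilon_1=D_e\varepsilon\Lambda$. None of these choices depends on $L$. For large $L$ we have:

* $D_e\Delta z\ge z+3m$ in the collar;
* $D_e\partial_nz=-\varepsilon_1$ on $\partial\Omega_e$;
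* $z+3m\le c$ when $t=0$ or $d=r_0$.

By (2), at points of $\Gamma$ where $c<3m$,

$$
-\chi j\le f:=Cm^be^{\beta|w|}.
$$

Set $f=0$ off $\Gamma$. Let $y\ge0$ solve, in all of $\Omega_e$,

$$
y_t-D_e\Delta y+y=0,\qquad D_e\partial_ny=(f-\varepsilon_1)_+,\qquad y(0)=0.
$$

Consider $v=3m+z-c-y$ in the collar. Where $v>0$,

$$
v_t-D_e\Delta v\le-(z+3m)+y=-v-c\le0.
$$

At points of $\partial\Omega_e$ where $v>0$ we have $c<3m$, and so

$$
D_e\partial_nv\le-\varepsilon_1+f-(f-\varepsilon_1)_+\le0.
$$

Also $v\le0$ when $t=0$ or $d=r_0$. Testing with $v_+$ gives $v\le0$. Hence $c\ge3m-y$ in the collar.

It remains to bound $y$. Fix $k\ge1$ with $k(b-\beta\omega)\ge2$, and note that $(f-\varepsilon_1)_+\le\varepsilon_1(f/\varepsilon_1)^k$. The kernel for $y$ is $e^{-t}G$. By (7), and by (22) with a sufficiently large fixed $\lambda$,

$$
\sup y\le C\sup_{[0,T]}\|f\|_{2Nk}^k\le\exp\big(-k(b-\beta\omega)L+o(L)\big)\le m
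$$

for large $L$, uniformly in $T$. Thus $c\ge2m$ in the collar. Outside the collar, $c\ge\delta r_0\ge2m$. ∎

**Proof of Theorem 1 and of the first part of Theorem 2.** The condition $\theta\le\nu/\alpha$ means $a\ge0$. Suppose that on $[0,T)$ we have $|V|\le V_*$ and, if $a<0$, also $|\phi|\le V_*$.

Fix $L$ so large that Proposition 8 applies and $m<c^0<M$. By continuity and the proposition, $c$ never reaches $m$ or $M$. Corollary 7 then gives (4). Consequently

$$
j\le CA_i(s)-C^{-1}B_i(s),\qquad-j\le CB_i(s)-C^{-1}A_i(s).\tag{23}
$$

In case (U2), it follows that $j<0$ where $s\le\varepsilon$ and $j>0$ where $s\ge1-\varepsilon$, for some $\varepsilon>0$ independent of $T$. Decrease $\varepsilon$ so that $\varepsilon\le s^0\le1-\varepsilon$. Comparison with constants gives $\varepsilon\le s\le1-\varepsilon$. This proves (a).

For (b), let $T<\infty$ and allow either case. Let $\varphi>0$ be the first Dirichlet eigenfunction of $\Omega_i$, with eigenvalue $\lambda_1$, scaled so that $\varphi\le\frac12\min s^0$. Put

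$$
\underline s=\varepsilon+e^{-D_i\lambda_1t}\varphi.
$$

By Hopf's lemma, $D_i\partial_n\underline s\le-\delta_T<0$ on $\partial\Omega_i\times[0,T]$, with $\delta_T$ independent of $\varepsilon$. Since $A_i(0)=0$, we can choose $0<\varepsilon\le\frac12\min s^0$ with $C\max_{[0,\varepsilon]}A_i\le\delta_T$.

At boundary points where $s<\underline s=\varepsilon$, (23) gives $D_i\partial_ns\ge-\delta_T\ge D_i\partial_n\underline s$. Hence $s\ge\underline s\ge\varepsilon$. The same argument applies to $1-s$, because $B_i(1)=0$. By Lemma 1, $T\ne T^*$.

Finally, $V$ and $\phi$ are bounded on compact subintervals of $[0,T^*)$. So if $T^*<\infty$, the relevant quantity must be unbounded as $t\uparrow T^*$. ∎

**Proof of the second part of Theorem 2.** Restrict to $\sigma_0,\sigma_1\ge1$, so that the constants in Sections 3–5 are independent of $\sigma_i$. Fix $L$ as above, for the bound $V_*+1$.

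As long as $m\le c\le M$, Corollary 7 gives $|\phi|\le V_*+C/\min\sigma_i$. Put $\sigma_*=\max(1,C)$. If $\sigma_0,\sigma_1\ge\sigma_*$, then $|\phi|\le V_*+1$ during this time. Proposition 8 therefore prevents $c$ from reaching $m$ or $M$. Thus $|\phi|\le V_*+1$ on $[0,T^*)$, and the first part applies. ∎

## 6. Proof of Theorem 3

In case (U2), $U_i(0+)=+\infty$ and $U_i(1-)=-\infty$. The first equation in (5) says that $\bar s_i=U_i^{-1}(V_i-\ell)$ for some $\ell\in\mathbb R$. As $\ell$ increases, the corresponding total mass increases strictly and continuously from $0$ to $|\Omega_s|$. So (5) has exactly one solution.

By Theorems 1 and 2, the solution is global, and $c$ and $s$ stay in compact subsets of $(0,\infty)$ and $(0,1)$. Hence the free energy

$$
E=\frac\theta\chi\int_{\Omega_e}\Big(c\ln\frac c{\bar c}-c+\bar c\Big)+\sum_i\int_{\Omega_i}\int_{\bar s_i}^{s}\big(U_i(\bar s_i)-U_i(r)\big)\,dr\,dx
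$$

is comparable to the squared $L^2$ distance from equilibrium. By (10), the boundary terms in $E'$ add up to

$$
\sum_i\int_{\Gamma_i}j\,\big(\theta\ln c+U_i(s)-V_i\big)=\sum_i\int_{\Gamma_i}j\,(\phi-V_i-\psi-\eta).
$$

Testing (9) with $(\psi,\phi-V_i)$ therefore gives $E'=-\mathcal D$, where

$$
\mathcal D=\frac{\theta D_e}\chi\int\frac{|\nabla c|^2}c+\sum_iD_i\int_{\Omega_i}|U_i'(s)||\nabla s|^2+\int\kappa|\nabla\psi|^2+\int\sigma|\nabla\phi|^2+\int_\Gamma j\eta.
$$

All the weights are bounded below by positive constants, and $j\eta\ge C^{-1}\eta^2$.

Let $m_i$ be the mean of $s$ on $\Omega_i$, and let $\bar\psi$ be the mean of $\psi$. Apply the Poincaré and trace inequalities to each term of $\eta$ on $\Gamma_i$. This gives

$$
|V_i-\bar\psi-\theta\ln\bar c-U_i(m_i)|^2\le C\mathcal D\qquad(i=0,1).
$$

Subtracting and using (5),

$$
\big|\big(U_1(m_1)-U_1(\bar s_1)\big)-\big(U_0(m_0)-U_0(\bar s_0)\big)\big|^2\le C\mathcal D.
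$$

By conservation of mass, $m_0-\bar s_0$ and $m_1-\bar s_1$ have opposite signs. Since $U_i'\le-C^{-1}$ on the relevant range, $|m_i-\bar s_i|^2\le C\mathcal D$. Poincaré's inequality now gives $E\le C\mathcal D$. Thus $E$ decays exponentially.

Finally, (4), (6) and (8) bound $c(t)$ and $s(t)$ in a Hölder space, uniformly for $t\ge1$. Interpolation turns exponential decay in $L^2$ into exponential decay in the supremum norm. ∎
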